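\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Dmax}{\mathcal{D}_{\max}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\slow}{\mathrm{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}
\numberwithin{equation}{section}

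\title{Well-posed initial-boundary value problems for arbitrary \\
constant-coefficient systems: a Kreiss theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider constant-coefficient linear evolution systems of any order and type, in any number of space dimensions, whose Cauchy problem is well-posed. They are posed on a slab or a half-space, with arbitrary linear boundary conditions that are invariant under tangential translations and may couple the faces of the slab. We prove that such a problem is well-posed in $L^2$ if and only if its resolvent obeys the single estimate $\|R(\lambda)\|\leq K/(\Re\lambda-\gamma)$. This is an inequality for a finite characteristic matrix, and on a half-space it is algorithmically decidable.

The result follows from an analogue of the Kreiss matrix theorem for two-point differential operators. Their semigroups are bounded in terms of the resolvent constant, the order and the size of the system alone.
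\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is
\smallskip

\noindent{\bfseries The initial-boundary value problem $\Pi(\Omega,P,B)$:}
Given $q_0\in L^2(\Omega\times\R^d)^N$, find the solution of the evolution system
\begin{equation}\label{eq:PDE}
\partial_tq(x,y,t)=P(D_x,D_y)q(x,y,t),\qquad q(x,y,0)=q_0(x,y),
\end{equation}
under the boundary conditions
\begin{equation}\label{eq:BC}
B(\eta)\,\Gamma_\eta\,\widetilde q(\cdot,\eta,t)=0\qquad\mbox{for almost every }\eta\in\R^d .
\end{equation}
Here $D=-i\partial$, the tilde denotes the Fourier transform in $y$, and
\begin{description}
\item[$(\Pi1)$] $\Omega$ is $(0,1)$ or $(0,\infty)$, and $d\geq0$;
\item[$(\Pi2)$] the \emph{symbol} $P(\xi,\eta)$ is an $N\times N$ matrix of polynomials, of degree at most $n$ in $\xi$, whose Cauchy problem is well-posed: $\|e^{tP(\xi,\eta)}\|\leq Ce^{\gamma_0t}$ for real $\xi,\eta$ and $t\geq0$;
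\item[$(\Pi3)$] the \emph{boundary coefficient matrix} $B$ is a measurable function of $\eta$, and $\Gamma_\eta u$ is the vector of boundary terms of $P(D_x,\eta)u$, defined in Section~\ref{ssec:GR}.
\end{description}
If the coefficient of $\xi^n$ is invertible then~\eqref{eq:BC} is an arbitrary system of linear relations between the boundary values of $\widetilde q,\dots,\partial_x^{n-1}\widetilde q$. That coefficient may also be singular, so characteristic boundaries and systems of mixed order are included. Let $\mathbf L$ be the operator $P(D_x,D_y)$ acting on those $q\in L^2$ which satisfy $P(D_x,D_y)q\in L^2$ and~\eqref{eq:BC}. We call $\Pi$ \emph{well-posed} if $\mathbf L$ generates a strongly continuous semigroup on $L^2$.

For a scalar equation on an interval, Fokas and Pelloni~\cite{FP} described well-posedness through admissible sets of boundary functions, and Pelloni~\cite{Pel} settled the case of simple boundary conditions. Smith~\cite{Smi} treated $P=-a\xi^n$ with arbitrary boundary conditions. His criterion, formulated for smooth solutions, is the decay of certain ratios of determinants in the sectors $\Re(a\rho^n)<0$, which correspond to the half-plane $\Re\lambda>0$ under $\lambda=-a\rho^n$. We ask whether a pointwise condition in that half-plane decides well-posedness for every system, in every dimension.

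Without a boundary, the answer is the Kreiss matrix theorem~\cite{Kre59}: if an $N\times N$ matrix $M$ satisfies $\|(\lambda-M)^{-1}\|\leq K/\Re\lambda$ for $\Re\lambda>0$, then $\|e^{tM}\|\leq C(N,K)$ for $t\geq0$. The uniformity of the constant allows one to treat all frequencies at once. With a boundary, each frequency $\eta$ gives an operator on an infinite-dimensional Hilbert space, and for general operators of that kind the theorem is false~\cite{EZ}.

On a half-space, Hersh~\cite{Her} gave a criterion that permits a loss of derivatives. For hyperbolic systems, Kreiss~\cite{Kre70} obtained $L^2$ estimates with zero initial data. The passage to general initial data is due to Rauch~\cite{Rau}, and was extended to wider hyperbolic classes in~\cite{Aud,Met}. These theorems start from the uniform Lopatinskii condition, which is not necessary for well-posedness, as it excludes surface waves. For difference schemes, Trefethen~\cite{Tre} and Kreiss and Wu~\cite{KW} conjectured that a weaker resolvent condition suffices, and Coulombel and Faye~\cite{CF} proved this for a class of schemes on the half-line. In one dimension there are also matrix criteria for first order hyperbolic systems~\cite{JW} and sufficient tests based on Lyapunov functionals~\cite{JP}.

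Our main result assumes no symmetry, no dissipativity, no Lopatinskii condition and nothing about the multiplicities of the characteristic roots.

\begin{thm}\label{thm:main}
The problem $\Pi(\Omega,P,B)$ is well-posed if and only if there are $K$ and $\gamma$ such that, whenever $\Re\lambda>\gamma$, the operator $\lambda-\mathbf L$ is invertible and
\begin{equation}\label{eq:Kreiss}
\|(\lambda-\mathbf L)^{-1}\|\leq\frac{K}{\Re\lambda-\gamma}.
\end{equation}
\end{thm}

The Hille--Yosida theorem asks for a corresponding bound on every power of the resolvent. By Plancherel's theorem, \eqref{eq:Kreiss} is just a space-time $L^2$ estimate for the forced problem with zero initial data. Theorem~\ref{thm:main} is deduced from the following uniform result.

\begin{thm}\label{thm:uniform}
Let $P(\xi)$ be an $N\times N$ polynomial matrix of degree at most $n$, and let $L$ be the operator $P(D_x)$ on $L^2(\Omega)^N$ with any boundary conditions $B\Gamma u=0$. Suppose that, for $\Re\lambda>0$ and $\xi\in\R$, the inverses below exist and
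\begin{equation}\label{eq:hyp}
\|(\lambda-L)^{-1}\|\leq\frac K{\Re\lambda},\qquad
\|(\lambda-P(\xi))^{-1}\|\leq\frac K{\Re\lambda}.
\end{equation}
Then $L$ generates a strongly continuous semigroup, and $\|e^{tL}\|\leq C(n,N,K)$ for all $t\geq0$.
\end{thm}

The constant does not depend on the coefficients of the equation or of the boundary conditions.

Condition~\eqref{eq:Kreiss} can be written using three matrices of size at most $nN$, defined in Section~\ref{sec:alt}. The \emph{characteristic matrix} $\A(\lambda,\eta)$ results from applying the boundary conditions to the exponential solutions of $P(D_x,\eta)u=\lambda u$. The other two, $\mathcal G$ and $\mathcal H$, are Gram matrices of exponentials. This gives a counterpart of Smith's criterion for all the problems $\Pi$.

\begin{thm}\label{thm:matrix}
The problem $\Pi(\Omega,P,B)$ is well-posed if and only if there are $K$ and $\gamma\geq\gamma_0$ such that, for almost every $\eta$ and all $\Re\lambda>\gamma$, the matrix $\A$ is square and invertible and
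\begin{equation}\label{eq:matrix}
(\Re\lambda-\gamma)^2\,\tr\left(\mathcal G\A^{-1}\mathcal H(\A^{-1})^*\right)\leq K .
\end{equation}
\end{thm}

In Section~\ref{sec:implicit} we express the resolvent as a ratio of exponential sums. In Section~\ref{sec:exp} we show that, for exponential data, the pointwise bound~\eqref{eq:hyp} improves to a mean square bound on vertical lines. In Section~\ref{sec:wp} we pass to arbitrary data and prove Theorems~\ref{thm:main} and~\ref{thm:uniform}. Section~\ref{sec:alt} contains the proof of Theorem~\ref{thm:matrix} and the decidability result. The lemmata on exponential sums are proved in Section~\ref{sec:tech}.

Three ideas are borrowed from other settings. LeVeque and Trefethen~\cite{LT} proved the matrix theorem by exploiting the bounded degree of the resolvent. Testing on exponentials through Carleson's theorem is familiar from the theory of admissible observation operators~\cite{JaP}. The averaging argument in Lemma~\ref{lem:ray} comes from the theory of super-reflexive spaces~\cite{Jam}.

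\section{Implicit solution of the resolvent problem}\label{sec:implicit}

In Section~\ref{ssec:GR} we define the boundary terms and derive the global relation. Section~\ref{ssec:sums} states the facts we need about exponential sums, and Section~\ref{ssec:det} constructs the characteristic determinant.

\begin{ntn}
Until the proof of Theorem~\ref{thm:uniform} is complete, we assume its hypotheses. We write $\HH=\{\Re\lambda>0\}$, $\lambda=\sigma+i\tau$ and $R(\lambda)=(\lambda-L)^{-1}$. Positive constants $C,c$, and the constants implied by $\approx$ and by the word \emph{bounded}, depend only on $n,N,K$ and on the numerical parameters, such as $m$, of the statement at hand. If $U=D(z,r)$ is an open disc then $tU=D(z,tr)$. The symbol $\avg$ denotes an average with respect to area.
\end{ntn}

\subsection{The global relation}\label{ssec:GR}

Let $\Dmax=\{u\in L^2(\Omega)^N:P(D)u\in L^2(\Omega)^N\}$, and let $u^0$ be the extension of $u$ by zero. For $u\in\Dmax$ the distribution
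\[
\Gamma u=P(D)u^0-(P(D)u)^0
\]
lies in $H^{-n}(\R)^N$ and is supported on $\partial\Omega$. It is therefore a combination of derivatives, of order less than $n$, of point masses. We identify it with its vector of coefficients. The map $\Gamma$ is continuous in the graph norm, so $L$ is closed. For smooth $u$, $\Gamma u$ is a linear function of the boundary values of $u,\dots,u^{(n-1)}$.

Put $\hat f(\zeta)=\int_\Omega e^{-i\zeta x}f(x)\d x$. If $u=R(\lambda)f$, then we have the \emph{global relation}
\begin{equation}\label{eq:GR}
(\lambda-P(\xi))\hat u(\xi)=\hat f(\xi)-\widehat{\Gamma u}(\xi).
\end{equation}
The resolvent identity gives
\begin{equation}\label{eq:Harnack}
\|R(\lambda)f\|\leq\left(1+K\frac{|\lambda-\mu|}{\Re\lambda}\right)\|R(\mu)f\|,\qquad\lambda,\mu\in\HH,
\end{equation}
and the same inequality holds for the resolvent of each matrix $P(\xi)$. By the Kreiss matrix theorem and Plancherel's theorem,
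\begin{equation}\label{eq:symbol}
\sigma\int_\R\|(\sigma+i\tau-P(\xi))^{-1}\|^2\d\tau\leq C,\qquad\sigma>0,\ \xi\in\R .
\end{equation}
We write $R_0(\lambda)f$ for the restriction to $\Omega$ of the function with Fourier transform $(\lambda-P(\xi))^{-1}\hat f(\xi)$. Thus $R_0(\lambda)$ is a right inverse of $\lambda-P(D):\Dmax\to L^2$. The kernel of that map is denoted $\NN_\lambda$.

\begin{defn}
A function $f\in L^2(\Omega)^N$ is an \emph{exponential datum of order $m$} if $\kappa(D)f=0$ for some nonzero scalar polynomial $\kappa$ of degree at most $m$. An \emph{annihilator} of $f$ is a nonzero polynomial $\varpi$ of degree at most $mN$ with $\varpi(P(D))f=0$.
\end{defn}

Annihilators exist by the Cayley--Hamilton theorem. For $\mu\in\HH$ the polynomial $\det(\mu-P(\zeta))$ has no real zeros. Applying the adjugate of $\mu-P(D)$, we see that the elements of $\NN_\mu$ are exponential data of order $nN$. Likewise, every linear combination of $f$ and $R(\mu)f$ is an exponential datum of order $m+nN$, with annihilator $(\lambda-\mu)\varpi(\lambda)$.

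\subsection{Exponential sums}\label{ssec:sums}

A holomorphic function $a$ is \emph{algebraic of degree at most $m$} if some nonzero polynomial of total degree at most $m$ vanishes on its graph. A bounded number of arithmetic operations, differentiations, translations and reflections $a(z)\mapsto\overline{a(\bar z)}$ keeps the degree bounded. If $a\neq0$, all its branches together have a bounded number of zeros and singular points.

\begin{defn}
An \emph{exponential sum of complexity $m$} on a domain $U$ is an expression
\[
F=\sum_{k=0}^ma_ke^{\phi_k},\qquad\phi_0=0,
\]
in which the $a_k$ and the \emph{phases} $\phi_k$ are holomorphic on $U$ and algebraic of degree at most $m$. The functions $\phi_k'-\phi_l'$ are its \emph{rates}. The phases are \emph{regular} on $U$ if each rate either vanishes identically or has no zero in $U$.
\end{defn}

We call a function \emph{$p$-valent} if it is constant or takes each value at most $p$ times. The next three lemmata are proved in Section~\ref{sec:tech}.

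\begin{lem}\label{lem:valent}\leavevmode
\begin{enumerate}
\item An exponential sum of complexity $m$, whose phases have oscillation at most $M$ on $U$, is $p$-valent on $U$ with $p=p(m,M)$.
\item Let $g$ be holomorphic and $p$-valent on a disc $U$, and let $E\subset\frac12U$ have area at least $\varepsilon|U|$. Then $\sup_{\frac12U}|g|^2\leq C(p,\varepsilon)\avg_E|g|^2$.
\item If, in addition, $g$ has no zero in $U$, then $\sup_{\frac12U}|g|\leq C(p)\inf_{\frac12U}|g|$.
\end{enumerate}
\end{lem}

\begin{lem}[Removal of fast terms]\label{lem:drop}
Given $m$, $M\geq1$ and $\varepsilon>0$, there is $M^*>2M$ with the following property. Let $F$ be an exponential sum of complexity $m$ with regular phases on $D(z,4r)$. Suppose each rate $\omega$ satisfies either $r|\omega(z)|\leq M$ or $r|\omega(z)|\geq M^*$. Let $F_\slow$ be the sum of the \emph{slow} terms, those with $r|\phi_k'(z)|\leq M$. Then
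\[
|F(z)-F_\slow(z)|\leq\varepsilon\sup_{D(z,r)}|F| .
\]
\end{lem}

A positive function $g$ on $(0,\infty)$ is a \emph{piecewise power} if $(0,\infty)$ is the union of a bounded number of intervals, on each of which $g(s)\approx bs^\alpha$. Here $b>0$ is arbitrary and $\alpha$ is a rational number with bounded denominator; both may depend on the interval. Products, quotients and square roots of piecewise powers are piecewise powers.

\begin{lem}\label{lem:power}
Let $F\not\equiv0$ be holomorphic on $\HH$ and equal, near some point, to an exponential sum of complexity $m$. Suppose that $|F(z)|\leq C_0|F(s)|$ whenever $s>0$ and $|z-s|\leq s/2$. Then $|F(s)|$ is a piecewise power.
\end{lem}

\subsection{The characteristic determinant}\label{ssec:det}

\begin{lem}\label{lem:rep}
There are a set $Z\subset\C$ of bounded cardinality, and a holomorphic function $\Delta$ on $\HH$ with no zeros, such that
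\begin{equation}\label{eq:logder}
|\Delta'(\lambda)/\Delta(\lambda)|\leq C/\sigma
\end{equation}
and the following holds. Each disc $U\subset\C\setminus Z$ that meets $\HH$ carries a list of regular phases such that, for every exponential datum $f$ of order $m$ with annihilator $\varpi$:
\begin{enumerate}
\item On $U\cap\HH$ the function $\Delta$ agrees with an exponential sum on $U$, of bounded complexity and with these phases. So, for each real $\xi$, does every linear combination of the components of
\[
G(\lambda,\xi)=\varpi(\lambda)\Delta(\lambda)\,(\lambda-P(\xi))\,\widehat{R(\lambda)f}(\xi).
\]
\item On $U\cap\HH$, each component of $\varpi\Delta R(\lambda)f$ is a sum of a bounded number of terms $F(\lambda)x^ke^{i\zeta(\lambda)x}$. Here $k$ is bounded, $F$ is an exponential sum of bounded complexity and $\zeta$ is algebraic of bounded degree.
\end{enumerate}
\end{lem}

\begin{proof}
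As $\lambda-L$ is invertible, $\Dmax=\mathcal D(L)\oplus\NN_\lambda$. Hence $\nu=\dim\NN_\lambda$ is constant on $\HH$. By the Smith normal form, $\nu$ is the number of zeros of $\det(\lambda-P(\zeta))$, counted with multiplicity; if $\Omega=(0,\infty)$, only those with $\Im\zeta>0$ are counted. Choose a linear function $\Phi u\in\C^\nu$ of $\Gamma u$ whose kernel is $\mathcal D(L)$.

Near a generic point of $\HH$ the zeros $\zeta_j(\lambda)$ are holomorphic. Gaussian elimination gives a basis $e_j=v_j(\lambda,x)e^{i\zeta_j(\lambda)x}$ of $\NN_\lambda$. The $v_j$ are polynomials in $x$ of bounded degree, whose coefficients are algebraic in $\lambda$ of bounded degree. Let $\A$ be the invertible matrix with columns $\Phi e_j$. The function
\[
w(\lambda)=\frac{\varpi(\lambda)-\varpi(P(D))}{\lambda-P(D)}f
\]
is a polynomial in $\lambda$ and satisfies $(\lambda-P(D))w=\varpi f$. Therefore
\begin{equation}\label{eq:Cramer}
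\varpi R(\lambda)f=w-\sum_{j=1}^\nu(\A^{-1}\Phi w)_j\,e_j .
\end{equation}
If $\Omega=(0,\infty)$ then $\A^{-1}$ is algebraic, and we take $\Delta=1$.

Let $\Omega=(0,1)$ and write $\Gamma=(\Gamma_0,\Gamma_1)$ for the terms at the two ends. The condition $(\Gamma_0+\Gamma_1)u=0$ defines the periodic operator. By Fourier series, its resolvent satisfies $\|R_\per(\lambda)\|\leq K/\sigma$. Regard $\Phi_\per=\Gamma_0+\Gamma_1$ as a map onto $\C^\nu$. Let $T_\lambda$ and $T^\per_\lambda$ be the inverses of the restrictions of $\Phi$ and $\Phi_\per$ to $\NN_\lambda$, and put $\Delta_1=\det(\Phi T^\per_\lambda)$. We have
\[
\partial_\lambda T^\per_\lambda=-R_\per T^\per_\lambda,\qquad
(\Phi T^\per_\lambda)^{-1}=\Phi_\per T_\lambda,\qquad
T_\lambda\Phi R_\per=R_\per-R .
\]
So $\Delta_1'/\Delta_1$ is the trace of $R-R_\per$ acting on $\NN_\lambda$, and has modulus at most $2\nu K/\sigma$.

Define $\Delta=\Delta_1\prod_j(1-e^{\pm i\zeta_j})$, choosing the signs so that $|e^{\pm i\zeta_j}|<1$. The product is symmetric in the zeros of each half-plane, so it is holomorphic on $\HH$. It has a logarithm whose imaginary part is at most $\nu\pi/2$ in modulus, and the derivative of that logarithm is therefore at most $C/\sigma$. This proves~\eqref{eq:logder}.

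On $\NN_\lambda$ we have $\Phi_\per e=\Gamma_0(e-e(\cdot+1))$, and translation by $1$ has eigenvalues $e^{i\zeta_j}$. Thus $\det(\Phi_\per e_j)=a\prod_j(1-e^{i\zeta_j})$, where $a=\det(\Gamma_0e_j)$ is algebraic and nonzero. It follows that
\[
\Delta=\pm a^{-1}\exp\Big(-i\sum_{\Im\zeta_j<0}\zeta_j\Big)\det\A .
\]

In both cases, Cramer's rule shows that $\Delta$ and the entries of $\Delta\A^{-1}$ are exponential sums. So are the products of these entries with the components of the $\Gamma e_j$. None of these sums depends on $f$. List all their phases. Let $Z$ consist of the singular points of all the algebraic functions used, and the zeros of all branches of all nonzero rates. The lemma follows from~\eqref{eq:Cramer} and~\eqref{eq:GR} by analytic continuation within $\HH\setminus Z$.
\end{proof}

\section{Estimates for exponential data}\label{sec:exp}

This section is devoted to the proof of

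\begin{thm}\label{thm:exp}
If $f$ is an exponential datum of order $m$ then, for every $\sigma>0$,
\begin{equation}\label{eq:square}
\sigma\int_\R\|R(\sigma+i\tau)f\|^2\d\tau\leq C\|f\|^2 .
\end{equation}
\end{thm}

We decompose the line of integration dyadically around a bounded number of singular points. Each dyadic piece makes a bounded contribution, and the difficulty is to sum over the scales. Section~\ref{ssec:ray} provides the summability. Section~\ref{ssec:line} estimates the individual pieces, near which there may be arbitrarily many eigenvalues.

\subsection{Horizontal rays}\label{ssec:ray}

For $\theta\in\R$ and $z\in\HH$ put $Q_z=Q_z^\theta=zR(z+i\theta)$ and $\Psi_z=Q_z(1-Q_z)$. These operators commute, and $\|Q_s\|\leq K$ for $s>0$. The resolvent identity gives
\begin{equation}\label{eq:Q}
Q_z-Q_s=\Big(1-\frac sz\Big)Q_z(1-Q_s),\quad
zQ_s(1-Q_z)=sQ_z(1-Q_s),\quad
z\partial_zQ_z=\Psi_z .
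\end{equation}
By~\eqref{eq:Harnack} and the first of these identities, for every $h\in L^2$,
\begin{equation}\label{eq:mono}
\|Q_th\|\leq C\|Q_sh\|,\qquad\|(1-Q_s)h\|\leq C\|(1-Q_t)h\|,\qquad0<t\leq s.
\end{equation}
In the same way, $\|Q_zh\|\leq C\|Q_sh\|$ and $\|\Psi_zh\|\leq C\|\Psi_sh\|$ when $|z-s|\leq s/2$.

\begin{lem}\label{lem:ray}
If $f$ is an exponential datum of order $m$, $\theta\in\R$ and $r>0$, then
\[
\sum_{s=r,\,r/2,\,r/4,\dots}\|\Psi_sf\|^2\leq C\|Q_rf\|^2 .
\]
\end{lem}

\begin{proof}
Put $V(z)=\Delta(z+i\theta)^2\Psi_zf$ and $F(z)=\langle V(z),V(\bar z)\rangle$. Using Lemma~\ref{lem:rep}(ii) and the last identity in~\eqref{eq:Q}, and carrying out the integration in $x$, we find that $F$ is an exponential sum of bounded complexity near a generic positive $z$. Lemma~\ref{lem:power} applies to $F$ and to $\Delta(z+i\theta)$. Hence $\|\Psi_sf\|$ is a piecewise power, unless it vanishes identically. The same argument applies to $\|Q_sf\|$.

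By~\eqref{eq:mono}, every term of the sum is at most $C\|Q_rf\|^2$. A piece with nonzero exponent contributes a geometric series, whose ratio is bounded away from $1$. It therefore suffices to show:
\begin{equation}\label{eq:plateau}
\mbox{if }\|\Psi_sf\|\approx\delta>0\mbox{ for }s_1\leq s\leq s_2,\mbox{ then }s_2/s_1\mbox{ is bounded.}
\end{equation}
Put $g(s)=\|Q_s(1-Q_{s_1})f\|$. This is a piecewise power, since $(1-Q_{s_1})f$ is an exponential datum of bounded order. By~\eqref{eq:Q} and~\eqref{eq:mono},
\begin{equation}\label{eq:g}
c\delta\leq g(s)\leq C\delta\,(1+\log(s/s_1)),\qquad s_1\leq s\leq s_2 .
\end{equation}

We claim that if $s_*\in[s_1,s_2]$ and $g(s_*)\leq C_1\delta$, then $s_*/s_1$ is bounded in terms of $C_1$. In this paragraph the constants may depend on $C_1$. By~\eqref{eq:mono}, $\|Q_s(1-Q_t)f\|\leq C\delta$ for all $s,t\in[s_1,s_*]$. Suppose this interval contains the points $t_j=\Lambda^js_1$, $1\leq j\leq2^k$, where $\Lambda>1$. The vectors $x_j=Q_{t_j}f-Q_{s_1}f$ have norm at most $C\delta$. If $x'$ and $x''$ are the means of the $x_j$ over the first and second halves of a dyadic block of indices, then
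\[
\tfrac12\|x'\|^2+\tfrac12\|x''\|^2=\|\tfrac12(x'+x'')\|^2+\tfrac14\|x''-x'\|^2 .
\]
Average this over each of the $k$ generations of blocks and add. The sum telescopes, so some block has $\|x''-x'\|\leq C\delta k^{-1/2}$. Let $s$ be the geometric mean of the two points $t_j$ at the middle of that block. By~\eqref{eq:Q},
\[
\Psi_sQ_tf=\frac ts\,Q_s^2(1-Q_t)f,\qquad
\Psi_sf-\Psi_sQ_tf=\frac st\,(1-Q_s)^2Q_tf .
\]
We use the first identity for $t=t_j<s$ and the second for $t=t_j>s$. They give $\|\Psi_s(x''-x')-\Psi_sf\|\leq C\delta\Lambda^{-1/2}$. Hence $c\delta\leq C\delta(k^{-1/2}+\Lambda^{-1/2})$, which is false for large fixed $k$ and $\Lambda$. This proves the claim.

Now run through the pieces of $g$ in $[s_1,s_2]$ from left to right. Suppose a piece $[t,t']$ has $t/s_1$ bounded, so that $g(t)\approx\delta$. If its exponent is nonzero then~\eqref{eq:g} bounds $t'/t$. If its exponent is zero then $g(t')\leq C\delta$, and the claim bounds $t'/s_1$. As the number of pieces is bounded, \eqref{eq:plateau} follows.
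\end{proof}

\subsection{Vertical lines}\label{ssec:line}

\begin{ntn}
For a bounded interval $I\subset\R$ with centre $\tau_I$, put $\mu_I=|I|+i\tau_I$, $U_I=D(i\tau_I,100|I|)$ and
\[
\|f\|_I=|I|\,\|R(\mu_I)f\|,\qquad E(f;I,\sigma)=\sigma\int_I\|R(\sigma+i\tau)f\|^2\d\tau .
\]
By~\eqref{eq:Harnack}, $E(f;I,\sigma)\approx\|f\|_I^2$ when $\sigma\approx|I|$.
\end{ntn}

The next lemma allows us to stay away from a bounded number of points.

\begin{lem}\label{lem:spine}
Let $f$ be an exponential datum of order $m$, let $Y\subset\R$ have at most $m$ points, and let $J$ be an interval with $0<\sigma\leq|J|$. Suppose that
\begin{equation}\label{eq:spinehyp}
E(h;I,\sigma)\leq C_1\|h\|_I^2,\qquad h=\big(1-Q^\theta_{100|I|}\big)f,
\end{equation}
for all $\theta\in\R$ and all intervals $I\subset J$ with $|I|\geq\sigma$ and $\dist(I,Y)\geq100|I|$. Then $E(f;J,\sigma)\leq C\|f\|_J^2$.
\end{lem}

\begin{proof}
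Add an endpoint of $J$ to $Y$. Cover $J\setminus Y$ by the maximal dyadic subintervals $I$ of $J$ with $\dist(I,Y)\geq100|I|$. Each lies within distance $201|I|$ of some $\theta\in Y$, so there are boundedly many of each length.

The intervals shorter than $\sigma$ have total length at most $C\sigma$. By~\eqref{eq:Harnack}, $\sigma\|R(\sigma+i\tau)f\|\leq C\|f\|_J$ for $\tau\in J$. These intervals therefore contribute at most $C\|f\|_J^2$.

For any other $I$, take $\theta$ as above, $s=100|I|$ and $z=\lambda-i\theta$. Then $|z|\approx s$ for $\tau\in I$. By~\eqref{eq:Q},
\[
R(\lambda)f=z^{-1}Q_sf+(1-s/z)R(\lambda)h,\qquad h=(1-Q_s)f .
\]
Also $\|Q_sf\|\leq C\|f\|_J$ and $\|h\|_I\leq C\|\Psi_sf\|$, by~\eqref{eq:Harnack}. Hence
\[
E(f;I,\sigma)\leq C\frac\sigma{|I|}\|f\|_J^2+C\|\Psi_sf\|^2 .
\]
The first terms form a geometric series. The second terms are summed, for each $\theta$, by Lemma~\ref{lem:ray} with $r=100|J|$.
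\end{proof}

We call the pair $(f,J)$ \emph{regular} if $U_J$ contains no point of $Z$ and no zero of some annihilator of $f$. If $(f,J)$ is regular and $I\subset J$, then $(f,I)$ is regular. So is $(h,I)$ for $h$ as in~\eqref{eq:spinehyp}, because the additional zero $100|I|+i\theta$ of its annihilator lies outside $U_I$.

\begin{lem}\label{lem:local}
Let $f$ be an exponential datum of order $m$, let $(f,J)$ be regular, and let $0<\sigma\leq|J|$. Then $E(f;J,\sigma)\leq C\|f\|_J^2$.
\end{lem}

\begin{proof}
\emph{Separation of scales.}
Use the phases of Lemma~\ref{lem:rep} on $U_J$. By Lemma~\ref{lem:valent}(iii), each rate $\omega$ satisfies $|\omega|\approx t_\omega$ on $\frac12U_J$, for a constant $t_\omega\geq0$. Let $M'$ be a large constant, fixed below. Divide $[\sigma,|J|]$ into a bounded number of ranges $[r',r]$ so that, in each range, either $r/r'\leq M'$ or every rate satisfies
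\begin{equation}\label{eq:gap}
rt_\omega\leq1\quad\mbox{or}\quad r't_\omega\geq M' .
\end{equation}
It is enough to prove, for each range, that
\begin{equation}\label{eq:step}
E(f;J',r')\leq C\|f\|_{J'}^2\qquad\mbox{whenever }J'\subset J,\ |J'|=r .
\end{equation}
Indeed, covering $J$ by such intervals with overlap at most two gives $E(f;J,r')\leq CE(f;J,r)$, and we iterate over the ranges. If $r/r'\leq M'$ then~\eqref{eq:step} follows from~\eqref{eq:Harnack}. So we assume~\eqref{eq:gap}. Call a phase slow if its derivative satisfies the first alternative, and let $\Delta_\slow$ be the sum of the slow terms of $\Delta$.

\emph{Removal of the fast terms.}
Let $I\subset J'$ have $|I|\geq r'$, and let $h$ be as in~\eqref{eq:spinehyp}. Let $\varpi$ and $G$ be the functions associated with $h$ in Lemma~\ref{lem:rep}, and let $G_\slow$ be the slow part of $G$. As $(h,I)$ is regular, $|\varpi|$ is comparable to a constant on $\frac12U_I$. Consider $\lambda$ with
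\begin{equation}\label{eq:region}
\Im\lambda\in I,\qquad r'/2\leq\Re\lambda\leq2|I| .
\end{equation}
Given $\varepsilon$, Lemma~\ref{lem:drop} applies at $\lambda$, with radius $\frac14\Re\lambda$, once $M'$ is large enough. By~\eqref{eq:logder} it gives $|\Delta-\Delta_\slow|\leq C\varepsilon|\Delta|$ at $\lambda$.

We also apply it, for each fixed $\xi$, to the components of $z\mapsto(\lambda-P(\xi))^{-1}G(z,\xi)$. With the mean value inequality and the matrix version of~\eqref{eq:Harnack}, this yields
\[
\big|(\lambda-P(\xi))^{-1}(G-G_\slow)(\lambda,\xi)\big|^2
\leq C\varepsilon^2\avg_{|z-\lambda|<\frac12\Re\lambda}\big|(z-P(\xi))^{-1}G(z,\xi)\big|^2 .
\]
By Plancherel's theorem, \eqref{eq:Harnack} and~\eqref{eq:logder}, the integral in $\xi$ of the right hand side is at most $C\varepsilon^2|\varpi(\lambda)\Delta(\lambda)|^2\|R(\lambda)h\|^2$. Fix $\varepsilon$ small, and then $M'$. In the region~\eqref{eq:region} we obtain $|\Delta_\slow|\approx|\Delta|$ and
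\begin{equation}\label{eq:equiv}
|\varpi(\lambda)\Delta_\slow(\lambda)|^2\,\|R(\lambda)h\|^2\approx\int_\R\big|(\lambda-P(\xi))^{-1}G_\slow(\lambda,\xi)\big|^2\d\xi .
\end{equation}

\emph{The slow terms.}
The slow phases have bounded oscillation on $\frac12U_{J'}$. By Lemma~\ref{lem:valent}(i), $\Delta_\slow$ has a bounded number of zeros there. Let $Y$ be the set of their imaginary parts, which does not depend on $I$ or $h$. Suppose that $\dist(I,Y)\geq100|I|$. By Lemma~\ref{lem:valent}(iii), $|\varpi\Delta_\slow|$ is comparable to a constant on $\frac14U_I$.

Put $W(z,\xi)=(\mu_I-P(\xi))^{-1}G_\slow(z,\xi)$ and $O=D(\mu_I,|I|/2)$. Lemma~\ref{lem:valent}(i) and~(ii), applied to the components of $W$, give
\[
\sup_{z\in\frac14U_I}|W(z,\xi)|^2\leq C\avg_{z\in O}|W(z,\xi)|^2
\leq C\avg_{z\in O}\big|(z-P(\xi))^{-1}G_\slow(z,\xi)\big|^2 .
\]
Now $(\lambda-P)^{-1}G_\slow=W+(\mu_I-\lambda)(\lambda-P)^{-1}W$. Taking $\lambda=r'+i\tau$ and using~\eqref{eq:symbol}, we find
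\[
r'\int_I\big|(\lambda-P(\xi))^{-1}G_\slow(\lambda,\xi)\big|^2\d\tau
\leq C|I|^2\avg_{z\in O}\big|(z-P(\xi))^{-1}G_\slow(z,\xi)\big|^2 .
\]
Integrate in $\xi$ and use~\eqref{eq:equiv} on both sides. By~\eqref{eq:Harnack}, the result is $E(h;I,r')\leq C\|h\|_I^2$. Lemma~\ref{lem:spine} now gives~\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:exp}}]
Let $Y$ consist of the imaginary parts of the points of $Z$ and of the zeros of an annihilator of $f$. Let $J$ be any bounded interval with $|J|\geq\sigma$. The pairs $(h,I)$ in Lemma~\ref{lem:spine} are regular, so Lemma~\ref{lem:local} verifies~\eqref{eq:spinehyp}. Hence $E(f;J,\sigma)\leq C\|f\|_J^2\leq C\|f\|^2$, and we let $J$ increase to $\R$.
\end{proof}

\section{Characterisation of well-posedness}\label{sec:wp}

The first subsection extends~\eqref{eq:square} to all square integrable data. The second completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:uniform}.

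\subsection{Exponential data $\Rightarrow$ arbitrary data}

\begin{lem}\label{lem:all}
Estimate~\eqref{eq:square} holds for every $f\in L^2(\Omega)^N$.
\end{lem}

\begin{proof}
By~\eqref{eq:symbol}, the estimate holds for $R_0$, so we consider $S=R-R_0$. Put $m=nN$. If $\Omega=(0,1)$, let $\mathcal Z=\C$ and $\varrho(z)=1+|\Im z|$. If $\Omega=(0,\infty)$, let $\mathcal Z=\{\Im z<0\}$ and $\varrho(z)=|\Im z|$. Let $\chi_\lambda$ be the monic polynomial whose zeros are those of $\det(\lambda-P(\zeta))$ in $\mathcal Z$, with their multiplicities. Then
\begin{equation}\label{eq:kill}
S(\lambda)h=0\quad\mbox{if }\hat h/\chi_\lambda\mbox{ is holomorphic on }\mathcal Z .
\end{equation}
Indeed, by the Paley--Wiener--Schwartz theorem, the $L^2$ function with transform $(\lambda-P)^{-1}\hat h$ is then supported in $\overline\Omega$. So $\Gamma R_0(\lambda)h=0$ and $R_0(\lambda)h=R(\lambda)h$.

\emph{Spaces of exponential data.}
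For a small constant $\varepsilon$, choose discs $B_l=D(z_l,\varepsilon\varrho_l)$, with $\varrho_l=\varrho(z_l)$, such that the $\frac12B_l$ cover $\mathcal Z$ and the $2B_l$ have bounded overlap. Put
\[
\varphi_l(x)=x^m(1-x)^me^{i\bar z_lx},
\]
omitting the factor $(1-x)^m$ on the half-line. Let $X_l$ be the space of functions $v(D)\varphi_l$, where $v$ is a $\C^N$-valued polynomial of degree less than $m$. Such a function is an exponential datum of order $2m+1$, and its transform is $v\hat\varphi_l$. Theorem~\ref{thm:exp}, applied to an orthonormal basis of $X_l$, gives
\begin{equation}\label{eq:X}
\sigma\int_\R\big\|S(\sigma+i\tau)|_{X_l}\big\|^2\d\tau\leq C .
\end{equation}

Suppose $\Im z_l\leq0$. The integrand defining $\hat\varphi_l(z_l)$ is positive. Rescaling $x$ by $\varrho_l$ shows that, for small $\varepsilon$,
\begin{equation}\label{eq:phi}
|\hat\varphi_l|\approx\varrho_l^{-m-1}\mbox{ on }B_l,\qquad
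\|(D-z_l)^k\varphi_l\|\leq C\varrho_l^{k-m-1/2}\quad(0\leq k<m).
\end{equation}
Put $M_l=\varrho_l^{1/2}\sup_{B_l}|\hat f|$. If $\Im z_l>0$, reflection in $x=\frac12$ gives~\eqref{eq:phi} with $\varphi_l$ replaced by $e^{-i\bar z_l}\varphi_l$ and its transform multiplied by $e^{i\zeta}$. In that case put $M_l=\varrho_l^{1/2}\sup_{B_l}|e^{i\zeta}\hat f(\zeta)|$.

\emph{Interpolation.}
Fix $\lambda$. Surround each zero $\zeta$ of $\chi_\lambda$ by a disc of radius $c\varrho(\zeta)$. Whenever the doubles of two discs meet, replace the two by the smallest disc containing them. There are fewer than $m$ such steps. For small $c$ we obtain discs $O_j$ that contain all the zeros and have disjoint doubles. Each $2O_j$ lies in some $B_l$, $l=l(j)$, and has radius $\approx\varrho_l$. Define
\[
v_j(\zeta)=\frac1{2\pi i}\int_{\partial(\frac32O_j)}
\frac{\chi_\lambda(w)-\chi_\lambda(\zeta)}{(w-\zeta)\chi_\lambda(w)}\,
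\frac{\hat f(w)}{\hat\varphi_l(w)}\d w .
\]
This polynomial has degree less than $m$. It agrees with $\hat f/\hat\varphi_l$ at the zeros in $O_j$ and vanishes at the other zeros, multiplicities included. By~\eqref{eq:kill},
\[
S(\lambda)f=\sum_jS(\lambda)\,v_j(D)\varphi_{l(j)} .
\]
Every zero is at distance at least $c\varrho_l$ from the contour. So $|\chi_\lambda(\zeta)/\chi_\lambda(w)|\leq C$ when $|\zeta-z_l|=\varrho_l$, and $|v_j|\leq C\sup_{B_l}|\hat f/\hat\varphi_l|$ on that circle. Cauchy's estimates and~\eqref{eq:phi} give $\|v_j(D)\varphi_l\|\leq CM_l$. Together with~\eqref{eq:X}, this proves
\begin{equation}\label{eq:sumM}
\sigma\int_\R\|S(\sigma+i\tau)f\|^2\d\tau\leq C\sum_{l:\,B_l\cap\mathcal C\neq\emptyset}M_l^2,
\end{equation}
where $\mathcal C=\{\zeta:\det(\sigma+i\tau-P(\zeta))=0\mbox{ for some }\tau\in\R\}$.

\emph{Summation.}
The set $\mathcal C$ is semialgebraic, with a description of bounded complexity. Its dimension is at most one, since each $\tau$ contributes finitely many points. It therefore has a bounded number of components, and length at most $Cr$ in any disc of radius $r$; see~\cite{YC}. If $B_l$ meets $\mathcal C$, then $2B_l$ contains either a whole component or a part of $\mathcal C$ of length at least $\varepsilon\varrho_l$. The first case occurs for boundedly many $l$. Hence $\sum\varrho_l\leq Cr$, when the sum is over those discs in~\eqref{eq:sumM} that lie in a given disc of radius $r$.

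Let $w_l\in\overline{B_l}$ be a point where the supremum defining $M_l$ is attained. Consider the indices in~\eqref{eq:sumM} with $\Im z_l\leq0$. We have shown that $\sum\varrho_l\delta_{w_l}$ is a Carleson measure, with bounded constant, for the half-plane $\Im\zeta<1$ (for $\Im\zeta<0$ in the half-line case). The norm of $\hat f$ in the Hardy space $H^2$ of that half-plane is at most $C\|f\|$. Carleson's embedding theorem~\cite[Chapter II]{Gar} gives $\sum M_l^2\leq C\|f\|^2$. For the remaining indices we use $e^{i\zeta}\hat f$ on $\Im\zeta>-1$.
\end{proof}

\subsection{Resolvent estimate $\Rightarrow$ well-posedness}

We use the theorem of Gomilko~\cite{Gom} and of Shi and Feng~\cite{SF}. Let a closed, densely defined operator on a Hilbert space have $\HH$ in its resolvent set. If the operator and its adjoint both satisfy~\eqref{eq:square} for all $f$ and all $\sigma>0$, then it generates a bounded strongly continuous semigroup.

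\begin{proof}[Proof of Theorem~\textup{\ref{thm:uniform}}]
Let $P^*(\xi)=P(\bar\xi)^*$. As $\mathcal D(L)$ contains $C_c^\infty(\Omega)^N$, the adjoint $L^*$ is a restriction of the maximal operator of $P^*(D)$. Let $v$ belong to that maximal domain and have vanishing boundary terms, so that $P^*(D)v^0=(P^*(D)v)^0$. We claim that $\langle P(D)u,v\rangle=\langle u,P^*(D)v\rangle$ for all $u\in\Dmax$. For $u=R_0(1)h$ this is Plancherel's theorem. For $u\in\NN_1$ it holds because $u$ agrees with a Schwartz function near $\overline\Omega$. These two classes span $\Dmax$, so the claim holds and $v\in\mathcal D(L^*)$.

Thus $L^*$ is defined by linear conditions on its boundary terms, and it satisfies~\eqref{eq:hyp}. Lemma~\ref{lem:all} applies to both $L$ and $L^*$, so $L$ generates a bounded semigroup. Plancherel's theorem and~\eqref{eq:square}, with $\sigma=1/t$, give $\int_0^t\|e^{sL}f\|^2\d s\leq Ct\|f\|^2$, and similarly for $L^*$. Finally,
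\[
t\,|\langle e^{tL}f,g\rangle|=\left|\int_0^t\langle e^{sL}f,e^{(t-s)L^*}g\rangle\d s\right|\leq Ct\,\|f\|\,\|g\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Necessity follows on taking the Laplace transform of the semigroup.

For sufficiency, let $L(\eta)$ be $P(D_x,\eta)$ with the conditions $B(\eta)\Gamma_\eta u=0$. Its graph consists of the pairs $(u,g)$ for which $P(D_x,\eta)u^0-g^0$ lies in a finite-dimensional subspace of $H^{-n}(\R)^N$, and that subspace depends measurably on $\eta$. So the $L(\eta)$ form a measurable field of closed operators, and $\mathbf L$ is their direct integral.

Hence, for almost every $\eta$, the operator $L(\eta)$ satisfies~\eqref{eq:Kreiss} at a countable dense set of $\lambda$. By a Neumann series it does so for all $\Re\lambda>\gamma$. By $(\Pi2)$, after increasing $K$ and $\gamma$, the matrices $P(\xi,\eta)$ satisfy the same bound. Theorem~\ref{thm:uniform}, applied to $L(\eta)-\gamma$, gives $\|e^{tL(\eta)}\|\leq Ce^{\gamma t}$ with $C$ independent of $\eta$. Therefore $\|(\lambda-\mathbf L)^{-k}\|\leq C(\lambda-\gamma)^{-k}$ for all $k\geq1$ and $\lambda>\gamma$, and the Hille--Yosida theorem applies.
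\end{proof}

\section{Alternative characterisations}\label{sec:alt}

In this section we reduce~\eqref{eq:Kreiss} to a finite matrix inequality and discuss some consequences.

\begin{ntn}
Fix $\eta$ and $\Re\lambda>\gamma_0$. Let $e_1,\dots,e_\nu$ be any basis of $\NN_\lambda$, and put $\mathcal Ec=\sum_jc_je_j$. Let $\Phi$ be $B(\eta)\Gamma_\eta$, with the rows that are redundant on $\Dmax$ deleted. Define
\[
\A=\Phi\mathcal E,\qquad\mathcal G=\mathcal E^*\mathcal E,\qquad
\mathcal H=(\Phi R_0(\lambda))(\Phi R_0(\lambda))^* .
\]
\end{ntn}

The entries of $\mathcal H$ are elementary. The boundary terms of $R_0(\lambda)f$ are the negatives of those of the same solution restricted to the exterior of $\Omega$, where it is a sum of residues. They are thus linear combinations of $\hat f$ and its derivatives at the zeros of $\det(\lambda-P(\zeta,\eta))$. So $\mathcal H$, like $\mathcal G$, is a Gram matrix of exponential polynomials.

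\begin{proof}[Proof of Theorem~\textup{\ref{thm:matrix}}]
The map $\lambda-P(D_x,\eta)$ takes $\Dmax$ onto $L^2$. So $\lambda-L(\eta)$ is invertible exactly when $\Dmax=\mathcal D(L(\eta))\oplus\NN_\lambda$, that is, when $\A$ is square and invertible. In that case
\[
(\lambda-L(\eta))^{-1}=R_0(\lambda)-\mathcal E\A^{-1}\Phi R_0(\lambda).
\]
The first term has norm at most $C/(\Re\lambda-\gamma_0)$. The second has rank at most $nN$, and the square of its Hilbert--Schmidt norm is the trace in~\eqref{eq:matrix}. Hence~\eqref{eq:matrix} is equivalent to~\eqref{eq:Kreiss}, up to the values of the constants.
\end{proof}

\begin{cor}\label{cor:decide}
Let $\Omega=(0,\infty)$, let $B$ be a polynomial matrix, and fix $d$ and the sizes and degrees of $P$ and $B$. The coefficients for which $(\Pi2)$ holds and $\Pi$ is well-posed form a semialgebraic set. For algebraic coefficients, membership of this set is decidable by a finite algorithm.
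\end{cor}

\begin{proof}
By the Kreiss matrix theorem, $(\Pi2)$ is a quantified inequality for $(\lambda-P(\xi,\eta))^{-1}$. The exponents and coefficients of the exponential polynomials above are specified by polynomial equations and inequalities. Their inner products on $(0,\infty)$ are rational in these quantities and their conjugates. Redundant rows are detected by linear algebra, since $\Dmax=R_0(\lambda)L^2+\NN_\lambda$. Finally, a semialgebraic set of $\eta$ is null exactly when it has empty interior. The condition of Theorem~\ref{thm:matrix} is therefore a first order formula over the real field, and the Tarski--Seidenberg theorem applies.
\end{proof}

\begin{eg}
To illustrate the criterion, take $q_t=i(q_{xx}+q_{yy})$ on $x>0$, with $q_x=bD_yq$ at $x=0$ and $0\neq b\in\C$. Write $\lambda=-i(k^2+\eta^2)$, with $k$ in the first quadrant. The operator $S=R-R_0$ has rank one, and
\[
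\Re\lambda\,\|S(\lambda)\|=\frac{\Re k}{2|k|}\left|\frac{ik+b\eta}{ik-b\eta}\right| .
\]
By homogeneity we may take $\gamma=0$. The expression is bounded unless the pole $k=-ib\eta$ has argument in $[0,\pi/2)$ for one sign of $\eta$. So the problem is well-posed exactly when $\arg b\in[0,\pi/2)$ modulo $\pi$. For real $b$ there are surface waves. For the other well-posed values, the boundary term in the $L^2$ energy identity takes both signs.
\end{eg}

\begin{rmk}
A problem on a finite network of bounded intervals becomes a system on $(0,1)$ after each edge is rescaled. The same is true of interface problems and of the multipoint problems of~\cite{PS}. All three theorems apply to them, and the constant in Theorem~\ref{thm:uniform} depends on the edge lengths only through $K$.
\end{rmk}

\begin{rmk}
On the half-line, the second inequality of~\eqref{eq:hyp} follows from the first by translating test functions, so $(\Pi2)$ is necessary for well-posedness. On the interval it is an assumption, corresponding to the restriction on the direction coefficient in~\cite{Smi}. We make no claim for variable coefficients, and we have not determined how $C(n,N,K)$ grows.
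\end{rmk}

\section{Proofs of the lemmata on exponential sums}\label{sec:tech}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:valent}}]
(i) Absorbing constants into the $a_k$, assume $|\phi_k|\leq M$. Choose irreducible polynomial equations for the $a_k$ and $\phi_k$. Consider the set of points $(z,\alpha_0,\dots,\alpha_m,\beta_0,\dots,\beta_m)$ at which each $\alpha_k$ and $\beta_k$ satisfies the equation of $a_k$ and $\phi_k$ respectively, $|\beta_k|\leq M$, and $\sum\alpha_ke^{\beta_k}=w$. As $w$ and the coefficients of the equations vary, these sets form a globally subanalytic family. The members of such a family have a uniformly bounded number of components~\cite{vdD}. If $F$ is not constant, each solution of $F(z)=w$ gives an isolated point of the set, unless a discriminant or a leading coefficient vanishes at $z$. There are boundedly many such exceptions.

(ii) We use Montel's theorem on quasi-normal families~\cite[Appendix]{Sch}: a sequence of holomorphic $p$-valent functions has a subsequence that converges locally uniformly, off a finite set, to a holomorphic function or to $\infty$. Let $U$ be the unit disc. If the assertion fails, there are $g_k$ and $E_k$ with $\avg_{E_k}|g_k|^2=1$ and $\sup_{\frac12U}|g_k|\to\infty$. Since $|g_k|^2\leq2$ on a subset of $\frac12U$ of area at least $\varepsilon|U|/2$, the limit is not $\infty$. So the subsequence is bounded on a circle surrounding $\frac12U$. This contradicts the maximum principle.

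(iii) Let $t$ be a median of $|g|$ on $\frac12U$. Apply (ii) to $g$ on the set where $|g|\leq t$, and to $1/g$ on the set where $|g|\geq t$.
\end{proof}

The next proof finds a point at which one term dominates, as in the classical theory of exponential sums~\cite{Lan}.

\begin{proof}[Proof of Lemma~\textup{\ref{lem:drop}}]
Normalise so that $z=0$ and $r=1$, and write $U=D(0,1)$. By Lemma~\ref{lem:valent}(iii), each rate satisfies $|\omega|\approx|\omega(0)|$ on $2U$. Since $M^*>2M$, the relation $|\phi_k'(0)-\phi_l'(0)|\leq M$ is an equivalence relation. Grouping equivalent terms, write
\[
F=\sum_jg_je^{\psi_j},\qquad\psi_0=0,\quad g_0=F_\slow,
\]
where the $\psi_j$ represent the classes. By Lemma~\ref{lem:valent}(i), the $g_j$ are $p(m,M)$-valent on $2U$. Put $T_j=|e^{\psi_j}|\sup_U|g_j|$, and ignore the classes with $g_j\equiv0$.

Fix $l\neq0$. We have $|\psi_l'(0)|\geq M^*$ and, by Cauchy's estimate, $|\psi_l''|\leq C|\psi_l'(0)|$ on $U$. So there is a disc $E\subset U$, of radius at least $c(m)$, on which $\Re(\psi_l-\psi_l(0))\geq cM^*$.

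By Lemma~\ref{lem:valent}(ii) there is $\beta=\beta(m,M)\in(0,1)$ such that the set of points of $U$ where some $|g_j|<\beta\sup_U|g_j|$ has area less than $|E|/3$.

For $j\neq k$, consider the set of points of $U$ where $T_j/T_k$ lies between $\beta/2m$ and $2m/\beta$. The function $\psi=\psi_j-\psi_k$ maps it into a vertical strip of width $2\log(2m/\beta)$. Now $\psi$ has bounded valence, $|\psi'|\approx t$ on $U$ for some $t\geq M^*$, and $\psi(U)$ has diameter at most $Ct$. By a change of variables, the set has area at most $C\log(2m/\beta)/M^*$.

For large $M^*$, some point of $E$ avoids all these sets. At that point,
\[
|F|\geq\tfrac12\beta\max_jT_j\geq\tfrac12\beta e^{cM^*}\big|g_l(0)e^{\psi_l(0)}\big| .
\]
Summing over $l\neq0$ and increasing $M^*$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:power}}]
By hypothesis, $|F|$ is comparable to a constant on any interval of bounded logarithmic length. We may therefore discard a bounded number of such intervals at each stage.

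The singular points of the coefficients and phases, and the zeros of all branches of the nonzero rates, form a set of bounded cardinality. So we may work on an interval $(s_1,s_2)$ such that the annulus $s_1/8<|z|<8s_2$ avoids this set. By analytic continuation, $F$ is given near the interval by an exponential sum with regular phases. Its coefficients and phases are single-valued on the $m!$-fold cover of the annulus. By Lemma~\ref{lem:valent}(iii), the modulus of each rate is comparable to a constant on the cover of each circle $|z|=s\in(s_1,s_2)$.

We shall use one observation twice. If $h$ is holomorphic on the $m!$-fold cover of an annulus and $|zh'|\leq C$, then $h$ has bounded oscillation. Indeed, its oscillation on each circle is bounded, and its mean over a circle does not depend on the radius.

Put $M_0=1$ and $M_{j+1}=M^*(m,M_j,1/(2C_0))$, as in Lemma~\ref{lem:drop}. For each $s$, one of the intervals $(M_j,M_{j+1})$ with $j\leq(m+1)^2$ contains none of the numbers $s|\omega(s)|/8$, where $\omega$ runs over the rates. The squares of these numbers are algebraic functions of $s$ of bounded degree. After a bounded subdivision we may thus assume that $j$, and the set of slow terms, are the same throughout $(s_1,s_2)$. Lemma~\ref{lem:drop}, with radius $s/8$, gives
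\[
|F(s)-F_\slow(s)|\leq\tfrac12|F(s)|,\qquad s_1<s<s_2 .
\]

The slow phases satisfy $|z\phi_k'|\leq C$ on the cover of $s_1<|z|<s_2$, so they have bounded oscillation there. By Lemma~\ref{lem:valent}(i), applied on a bounded number of sectors, $F_\slow$ has bounded valence on the cover. In particular it has boundedly many zeros. After a further subdivision, and after discarding the ends of the new intervals, Lemma~\ref{lem:valent}(iii) and Cauchy's estimate give $|zF_\slow'/F_\slow|\leq C$. Hence $F_\slow=z^\alpha e^h$, where $m!\,\alpha$ is a bounded integer and $h$ is single-valued on the cover with $|zh'|\leq C$. By the observation, $h$ has bounded oscillation. Thus $|F(s)|\approx|F_\slow(s)|\approx bs^\alpha$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Aud} C. Audiard, \emph{On mixed initial-boundary value problems for systems that are not strictly hyperbolic}, Appl. Math. Lett. \textbf{24} (2011), 757--761.
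\bibitem{CF} J.-F. Coulombel and G. Faye, \emph{Sharp stability for finite difference approximations of hyperbolic equations with boundary conditions}, IMA J. Numer. Anal. \textbf{43} (2023), 187--224.
\bibitem{vdD} L. van den Dries, \emph{A generalization of the Tarski--Seidenberg theorem, and some nondefinability results}, Bull. Amer. Math. Soc. \textbf{15} (1986), 189--193.
\bibitem{EZ} T. Eisner and H. Zwart, \emph{Continuous-time Kreiss resolvent condition on infinite-dimensional spaces}, Math. Comp. \textbf{75} (2006), 1971--1985.
\bibitem{FP} A. S. Fokas and B. Pelloni, \emph{Two-point boundary value problems for linear evolution equations}, Math. Proc. Cambridge Philos. Soc. \textbf{131} (2001), 521--543.
\bibitem{Gar} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.
\bibitem{Gom} A. M. Gomilko, \emph{Conditions on the generator of a uniformly bounded $C_0$-semigroup}, Funct. Anal. Appl. \textbf{33} (1999), 294--296.
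\bibitem{Her} R. Hersh, \emph{Boundary conditions for equations of evolution}, Arch. Rational Mech. Anal. \textbf{16} (1964), 243--264.
\bibitem{JaP} B. Jacob and J. R. Partington, \emph{Admissibility of control and observation operators for semigroups: a survey}, Oper. Theory Adv. Appl. \textbf{149} (2004), 199--221.
\bibitem{JW} B. Jacob and S.-A. Wegner, \emph{Well-posedness of a class of hyperbolic partial differential equations on the semi-axis}, arXiv:1903.11310.
\bibitem{JP} D. S. Jagt and M. M. Peet, \emph{Verifying well-posedness of linear PDEs using convex optimization}, arXiv:2604.00573.
\bibitem{Jam} R. C. James, \emph{Super-reflexive spaces with bases}, Pacific J. Math. \textbf{41} (1972), 409--419.
\bibitem{Kre59} H.-O. Kreiss, \emph{\"Uber Matrizen die beschr\"ankte Halbgruppen erzeugen}, Math. Scand. \textbf{7} (1959), 71--80.
\bibitem{Kre70} H.-O. Kreiss, \emph{Initial boundary value problems for hyperbolic systems}, Comm. Pure Appl. Math. \textbf{23} (1970), 277--298.
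\bibitem{KW} H.-O. Kreiss and L. Wu, \emph{On the stability definition of difference approximations for the initial boundary value problem}, Appl. Numer. Math. \textbf{12} (1993), 213--227.
\bibitem{Lan} R. E. Langer, \emph{On the zeros of exponential sums and integrals}, Bull. Amer. Math. Soc. \textbf{37} (1931), 213--239.
\bibitem{LT} R. J. L{}eVeque and L. N. Trefethen, \emph{On the resolvent condition in the Kreiss matrix theorem}, BIT \textbf{24} (1984), 584--591.
\bibitem{Met} G. M\'etivier, \emph{On the $L^2$ well posedness of hyperbolic initial boundary value problems}, Ann. Inst. Fourier \textbf{67} (2017), 1809--1863.
\bibitem{Pel} B. Pelloni, \emph{Well-posed boundary value problems for linear evolution equations on a finite interval}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 361--382.
\bibitem{PS} B. Pelloni and D. A. Smith, \emph{Nonlocal and multipoint boundary value problems for linear evolution equations}, Stud. Appl. Math. \textbf{141} (2018), 46--88.
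\bibitem{Rau} J. Rauch, \emph{$\mathcal L_2$ is a continuable initial condition for Kreiss' mixed problems}, Comm. Pure Appl. Math. \textbf{25} (1972), 265--285.
\bibitem{Sch} J. L. Schiff, \emph{Normal families}, Springer, 1993.
\bibitem{SF} D.-H. Shi and D.-X. Feng, \emph{Characteristic conditions of the generation of $C_0$ semigroups in a Hilbert space}, J. Math. Anal. Appl. \textbf{247} (2000), 356--376.
\bibitem{Smi} D. A. Smith, \emph{Well-posed two-point initial-boundary value problems with arbitrary boundary conditions}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 473--496.
\bibitem{Tre} L. N. Trefethen, \emph{Instability of difference models for hyperbolic initial boundary value problems}, Comm. Pure Appl. Math. \textbf{37} (1984), 329--367.
\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.
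\end{thebibliography}

\end{document}
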